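\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathsf E}
\newcommand{\cut}{\underline\sigma}
\newcommand{\sh}{\overline\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Energies on sponges with arbitrary patterns and weights]{Existence of self-similar $p$-energies on folded Sierpi\'nski sponges with arbitrary patterns and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a self-similar $p$-energy exists on a connected, non-diagonal, self-affine Sierpi\'nski sponge whose adjacent cells are mirror images of each other. The dimension, the exponent $p\in(1,\infty)$ and the weights of the cells are arbitrary, and the pattern need not be symmetric or contain the border. The energy exists if and only if the modulus of the connected sets meeting all faces is comparable to the largest crossing conductance. Its domain can then be taken reflexive, separable and regular. We deduce a criterion of Sabot type in every dimension, existence for all symmetric weights on generalized Sierpi\'nski carpets, and existence for an open set of weights on every bordered pattern. For bordered planar patterns the criterion reduces to two explicit inequalities.
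\end{abstract}
\maketitle

\section{Introduction}
On a fractal without a usable gradient, a $p$-energy takes the place of $\int|\nabla f|^p\,dx$, and its domain takes the place of $W^{1,p}$. On generalized Sierpi\'nski carpets (GSCs) the case $p=2$ goes back to Barlow and Bass \cite{BB99} and to Kusuoka and Zhou \cite{KZ}. Shimizu \cite{Shi} treated every $p$ above the Ahlfors regular conformal dimension, and obtained a self-similar energy with a reflexive, separable and regular domain. The pattern of a GSC is connected and non-diagonal. In addition it contains the edges of the cube, it is invariant under all symmetries of the cube, and its cells are given equal weights. This paper identifies what is needed in place of these last three requirements.

We work with \emph{folded sponges}. The cube is divided into $a_1\times\dots\times a_D$ boxes, a pattern $S$ of boxes is kept, and the pattern is repeated so that adjacent boxes carry mirror images. If $S$ is invariant under the coordinate reflections, the result is the ordinary Bedford--McMullen sponge. In particular every GSC is a folded sponge. Given weights $c_i>0$, we look for an energy with
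\[
\E(f)=\rho\sum_{i\in S}c_i\,\E(f\circ F_i).
\]
Let $C_n$ be the $p$-modulus of the connected subsets of the $n$-th approximating graph that join some pair of opposite faces. Let $J_n$ be the modulus of those that meet all faces. Our main result (Theorems \ref{t.iff} and \ref{t.energy}) says that, for every $p\in(1,\infty)$,
\[
\text{the energy exists}\iff \sup_n C_n/J_n<\infty .
\]
Outside critical cases, this is decided by cutting and shorting coordinate directions (Theorem \ref{t.sabot}). The condition holds for all permutation invariant weights, and on every bordered pattern it holds for suitable weights (Theorem \ref{t.exist}). It can depend on $p$: with equal weights, the $4\times3$ carpet carries an energy exactly when $p<\log_23$.

Here is the strategy. Folding separates the crossings that turn in every direction from those that stay near a coordinate hyperplane, and this compares the various moduli. Duality then gives a random connected set. A random point of this set is so well spread that the average of a function at that point is close to its volume average, which yields a contracting recursion for Poincar\'e constants. Regularity is proved by repeatedly halving the jumps of a function with Mazur's lemma, so no Harnack inequality is needed.

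The closest earlier result is due to Murugan \cite{Mur}, who reached all $p\in(1,\infty)$ on all GSCs with equal weights. It builds on the work of Murugan and Shimizu \cite{MS} on the standard carpet and on the resistance estimates of Anttila and Eriksson-Bique \cite{AE}. Murugan also telescopes volume averages against a well spread measure to obtain a contracting recursion. His measures come from minimizing flows, which are glued by means of the full symmetry; ours come from random connected sets. Kigami's theory of conductive homogeneity \cite{Kig} covers, above the conformal dimension, classes of locally symmetric cubical sets, including some planar examples without global symmetry. Folding of path families is used in \cite{BK,Kig}. Comparing cut and shorted networks is Sabot's idea for finitely ramified fractals \cite{Sab}, extended to all $p$ in \cite{CGQ}. For anisotropy on the standard carpet with $p=2$, see \cite{BHHW,CCQ}.

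We keep non-diagonality, since diagonal contacts can destroy conductive homogeneity even under full symmetry \cite{CC}. We do not treat sponges generated by translations from a pattern that lacks the coordinate reflections, and we do not discuss uniqueness of the energy.

\smallskip\noindent\textbf{Outline.}
Section \ref{s.pre} contains the setting and the results. Section \ref{s.est} proves the discrete estimates, and Section \ref{s.check} verifies the criterion. The domain is studied in Section \ref{s.dom}, and the energy is built in Section \ref{s.con}. Section \ref{s.plane} treats the planar case.

\smallskip\noindent\textbf{Notation.}
We fix $p\in(1,\infty)$ and put $q=p/(p-1)$, $s=1/(p-1)$ and $[D]=\{1,\dots,D\}$. The constants in $\lesssim$ and $\asymp$, and those called $A$, depend only on $p$, the pattern and the weights. Constants $A_m$ may also depend on $m$.

\section{Preliminaries and results}\label{s.pre}
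\subsection{Folded sponges and their graphs}
Fix integers $D\ge2$ and $a_1,\dots,a_D\ge3$. Put $a=\min_ja_j$, $Q=[0,1]^D$ and $\Lambda=\prod_j\{0,\dots,a_j-1\}$. A \emph{face} is one of the $2D$ facets of $Q$, and its \emph{direction} is the index of its normal. For $i\in\Lambda$ define
\[
F_i(x)_j=\begin{cases}(i_j+x_j)/a_j&\text{if $i_j$ is even,}\\ (i_j+1-x_j)/a_j&\text{if $i_j$ is odd.}\end{cases}
\]
These are the inverse branches of a continuous folding map $T\colon Q\to Q$.

For $w\in\Lambda^n$ let $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and $Q_w=F_w(Q)$. These boxes form the $n$-th grid, which has $a_j^n$ \emph{$j$-layers}. The $j$-layer of $w$ determines, and is determined by, the $j$-th digits of its letters. Let $|v-w|$ be the largest difference between the layer numbers of $v$ and $w$. We write $v\sim w$ if $Q_v$ and $Q_w$ share a facet, and we give this edge the direction of the facet.

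\begin{dfn}
Suppose that $S\subset\Lambda$ satisfies the following conditions.
\begin{itemize}
\item[(S1)] $S$ is connected, and every face meets some $Q_i$ with $i\in S$.
\item[(S2)] For each $\xi\in Q$, the set $\{i\in S:\xi\in Q_i\}$ is connected or empty.
\end{itemize}
The attractor $K$ of $\{F_i\}_{i\in S}$ is a \emph{folded sponge}. It is \emph{bordered} if $\bigcup_{i\in S}Q_i$ contains all one-dimensional edges of $Q$.
\end{dfn}

Condition (S2) is non-diagonality, and the pattern of a GSC satisfies (S1) and (S2); see \cite{Kaj10}. If $S$ is invariant under every coordinate reflection, then so is the usual sponge with pattern $S$, which therefore equals $K$.

Let $W_n=S^n$, with the edges above, and let $K_w=F_w(K)$. For a face $\phi$ put $\phi_n=\{w\in W_n:Q_w\cap\phi\ne\emptyset\}$. For $v\sim w$ in $W_m$, let $\phi(v,w)$ be the face $T^m(Q_v\cap Q_w)$.

\begin{lem}\label{l.geo}
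\textup{(1)} Let $v,w\in W_m$ and $y,z\in W_n$. Then $vy\sim wz$ if and only if either $v=w$ and $y\sim z$, or $v\sim w$ and $y=z\in\phi(v,w)_n$. Moreover $\phi_{m+n}=\phi_m\times(T^m\phi)_n$.

\textup{(2)} Conditions \textup{(S1)} and \textup{(S2)} hold for every $W_n$.
\end{lem}
\begin{proof}
Part (1) holds because $F_v$ and $F_w$ are inverse branches of $T^m$, and so agree on $\phi(v,w)$. Then (S1) follows by induction. The set in (S2) for $(W_{m+1},\xi)$ is the product of the sets for $(W_m,\xi)$ and $(S,T^m\xi)$. By (1) it contains all edges of the product graph.
\end{proof}

Thus adjacent words differ in exactly one letter. Its position is the \emph{level} of the edge, and it depends only on the hyperplane that the edge crosses.

Fix weights $c=(c_i)\in(0,\infty)^S$, and put $N=\sum_ic_i$ and $c_w=\prod_kc_{w_k}$. Words at bounded distance differ in boundedly many letters, so their weights are comparable. Let $\mu$ be the self-affine measure with probabilities $c_i/N$. Since $\phi_1\neq S$ for every face $\phi$, faces and grid hyperplanes are $\mu$-null. Hence $\mu(K_w)=c_wN^{-n}$ for $w\in W_n$. We identify functions on $W_n$ with step functions on $K$, and we put $M_nf(w)=\int f\circ F_w\,d\mu$.

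\subsection{Energies, moduli and Poincar\'e constants}
For $u\colon W_n\to\mathbb R$ put $\|u\|^p=\sum_xc_x|u(x)|^p$ and $\av u=N^{-n}\sum_xc_xu(x)$. The dual norm is given by $\|\theta\|_*^q=\sum_xc_x^{-s}|\theta(x)|^q$. Define
\[
\E_n(u)=\sum_{x\sim y}(c_x\wedge c_y)|u(x)-u(y)|^p,\qquad
\E_n^\phi(u)=\E_n(u)+\sum_{x\in\phi_n}c_x|u(x)|^p ,
\]
where each edge is counted once. The function
\[
\nabla^\phi u(x)=\sum_{y\sim x}|u(x)-u(y)|+|u(x)|1_{\phi_n}(x)
\]
satisfies $\|\nabla^\phi u\|^p\asymp\E_n^\phi(u)$. For $u$ on $W_{m+n}$ and $w\in W_m$, write $u_w(z)=u(wz)$. Lemma \ref{l.geo} gives
\begin{equation}\label{e.sum}
\begin{gathered}
\sum_{w\in W_m}c_w\E_n(u_w)\le\E_{m+n}(u),\qquad
\sum_{v\sim w}c_v\E_n^{\phi(v,w)}(u_v-u_w)\lesssim\E_{m+n}(u),\\
\sum_{w\in\phi_m}c_w\E_n^{T^m\phi}(u_w)\le\E^\phi_{m+n}(u).
\end{gathered}
\end{equation}

A function $\varphi\ge0$ is \emph{admissible} for a family of subsets of $W_n$ if its sum over each member is at least $1$. The \emph{modulus} of the family is the least possible $\|\varphi\|^p$. It is monotone and subadditive.

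A set \emph{spans} $j$ if it meets $\phi_n$ for both faces $\phi$ of direction $j$. It is \emph{$L$-connected} if it is connected by $L$-edges, that is, by edges with directions in $L$. For $\emptyset\ne I\subset L\subset[D]$, we define:
\begin{itemize}
\item $\M_n(I,L)$, the modulus of the $L$-connected sets spanning every $j\in I$;
\item $C_n(L)$, the modulus of the $L$-connected sets spanning some direction;
\item $J_n(L)=\M_n(L,L)$, $C_n=C_n([D])$ and $J_n=J_n([D])$.
\end{itemize}
For $n\ge1$, with $\phi,\phi'$ ranging over pairs of opposite faces,
\begin{equation}\label{e.cond}
C_n\asymp\max_{\phi,\phi'}\min\{\E_n(u):0\le u\le1,\ u|_{\phi_n}=0,\ u|_{\phi'_n}=1\}.
\end{equation}
For one inequality, add the functions $\nabla^\phi u$ of the minimizers. For the other, take $\varphi$ admissible, give the edge $xy$ length $\varphi(x)+\varphi(y)$, and truncate the distance to $\phi_n$ at $1$.

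Call $u$ \emph{$(I,\phi)$-shorted} if it is constant along $I$-edges and, in case the direction of $\phi$ lies in $I$, vanishes on $\phi_n$. Let $\lambda_n(I)\geq0$ be the least constant such that
\[
|\av u|^p\le\lambda_n(I)\,\E_n^\phi(u)\quad\text{for all faces $\phi$ and all $(I,\phi)$-shorted $u$.}
\]
Put $\lambda_n=\lambda_n(\emptyset)$. Note that $\lambda_n([D])=0$. The \emph{cut} and \emph{shorted} growth rates are
\[
\cut(I)=\lim_nC_n(I)^{1/n},\qquad \sh(I)=\limsup_n\lambda_n(I)^{-1/n}.
\]
The limit exists by Lemma \ref{l.sub}. Put $\sigma=\cut([D])$ and $\rho=1/\sigma$. The set $W_n$ spans every direction, and the constant $a^{-n}$ is admissible for $C_n$. Hence
\begin{equation}\label{e.sN}
0<\Bigl(\sum_ic_i^{-s}\Bigr)^{1-p}\le\sigma\le Na^{-p}<N .
\end{equation}
Finally, let
\[
|f|_\F^p=\sup_n\rho^n\E_n(M_nf),\qquad \F=\{f\in L^p(\mu):|f|_\F<\infty\},
\]
with norm $\|f\|_{L^p}+|f|_\F$. For a GSC with $c\equiv1$, the number $\rho$ and the space $\F$ are the $\rho_p$ and $\F_p$ of \cite{Shi}, by the comparison of conductances in \cite[Section 4.3]{Shi}.

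\subsection{Main results}
\begin{dfn}
A \emph{self-similar $p$-energy with weights $c$} is the $p$-th power $\E$ of a seminorm on a dense subspace $\cC$ of $C(K)$, with the following properties.
\begin{itemize}
\item[(E1)] If $f\in\cC$ and $\psi$ is $1$-Lipschitz, then $\psi\circ f\in\cC$ and $\E(\psi\circ f)\le\E(f)$.
\item[(E2)] $\cC=\{f\in C(K):f\circ F_i\in\cC\text{ for all }i\in S\}$, and there is $r>0$ with $\E(f)=r\sum_ic_i\E(f\circ F_i)$.
\item[(E3)] $\int|f-\int f\,d\mu|^p\,d\mu$ is at most a constant multiple of $\E(f)$.
\end{itemize}
If such an energy exists, we call $c$ \emph{realizable}.
\end{dfn}

In the following theorems $K$ is any folded sponge and $p\in(1,\infty)$.

\begin{thm}\label{t.iff}
The following are equivalent:
\[
\textup{(a) $c$ is realizable;}\qquad \textup{(b) } C_n\lesssim J_n;\qquad \textup{(c) }\lambda_nC_n\lesssim1.
\]
In this case the factor $r$ in \textup{(E2)} equals $\rho$.
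\end{thm}

Let $\mathcal G$ be the group of isometries of $Q$ that, for every $n$, permute the boxes of $W_n$ and preserve their weights. For a GSC with symmetric weights it is the full group of the cube. By \emph{Clarkson's inequality} for a seminorm $[\,\cdot\,]$ we mean
\[
[f+g]^{\gamma'}+[f-g]^{\gamma'}\le2([f]^\gamma+[g]^\gamma)^{\gamma'/\gamma},\qquad\gamma=p\wedge q,\quad \gamma'=p\vee q.
\]

\begin{thm}\label{t.energy}
Suppose that the conditions of Theorem \ref{t.iff} hold.
\begin{enumerate}
\item $\F$ is a reflexive separable Banach space, and $\cC=\F\cap C(K)$ is dense both in $\F$ and in $C(K)$.
\item Let $d(x,y)=\max_j|x_j-y_j|^{\log a/\log a_j}$ and $a^\beta=N\rho$. Then $f\in L^p(\mu)$ lies in $\F$ if and only if $\limsup_{t\downarrow0}t^{-\beta}\Psi_f(t)<\infty$, where
\[
\Psi_f(t)=\int_K\frac1{\mu(B_d(x,t))}\int_{B_d(x,t)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x).
\]
If $\eta=\rho\min_ic_i>1$, then $\F$ embeds continuously in the $d$-H\"older space of exponent $\log\eta/(p\log a)$.
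\item There is a $\mathcal G$-invariant functional $\E\asymp|\cdot|_\F^p$ on $\F$ such that $\E^{1/p}$ is a seminorm satisfying Clarkson's inequality, and $(\E,\cC)$ satisfies \textup{(E1)--(E3)}. Properties \textup{(E1)}, \textup{(E3)} and the identity in \textup{(E2)} hold on all of $\F$. If $f,g\in\cC$ and $g$ is constant near the support of $f$, then $\E(f+g)=\E(f)+\E(g)$.
\item There are Borel measures $\Gamma_f$, $f\in\cC$, of total mass $\E(f)$, such that $\Gamma_f=\rho\sum_ic_i(F_i)_*\Gamma_{f\circ F_i}$, and $d\Gamma_{\Phi\circ f}=|\Phi'\circ f|^p\,d\Gamma_f$ for $\Phi\in C^1(\mathbb R)$.
\end{enumerate}
\end{thm}

If $S$ and $c$ are invariant under the coordinate reflections, then by $\mathcal G$-invariance (E2) also holds for the usual unreflected maps.

\begin{thm}\label{t.sabot}
Let $I$ and $I'$ range over the nonempty proper subsets of $[D]$. If $\cut(I)<\sh(I)$ for every $I$, then $c$ is realizable. If $\cut(I)>\sh(I')$ for some $I$ and $I'$, then it is not.
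\end{thm}

\begin{thm}\label{t.exist}
\textup{(1)} If $a_1=\dots=a_D$, and $S$ and $c$ are invariant under permutations of the coordinates, then $c$ is realizable.

\textup{(2)} If $K$ is bordered, then the realizable weights contain a nonempty open set.
\end{thm}

The setting of \cite{Shi,Mur} is the case of (1) in which $K$ is a GSC and $c\equiv1$.

Now let $D=2$. Put $\ell_1=\sum_R(\sum_{i\in R}c_i^{-s})^{1-p}$, where $R$ runs over the complete rows of $S$. Form a network whose vertices are the connected components of the union of the horizontal sides of the $Q_i$, $i\in S$. Each $i$ is an edge of conductance $c_i$ between its two horizontal sides. Let $\kappa_2$ be the $p$-conductance of this network between the bottom and the top of $Q$. Define $\ell_2$ and $\kappa_1$ by exchanging the coordinates.

\begin{thm}\label{t.plane}
Let $D=2$, let $K$ be bordered, and let $S\ne\Lambda$. Then $c$ is realizable if and only if $\ell_1<\kappa_2$ and $\ell_2<\kappa_1$.
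\end{thm}

\begin{ex}
Let $c\equiv1$. For the $4\times3$ grid without its two inner boxes, $\ell_1<\kappa_2$ always holds, while $\ell_2^{-s}=3\cdot2^{-s}$ and $\kappa_1^{-s}=2\cdot3^{-s}+2\cdot2^{-s}$. So the energy exists exactly for $p<\log_23$.

For the $5\times5$ grid without the three central boxes of its middle row, the condition is $4(4/5)^s+2^s<5$, that is, $p>p_0\approx2.85$. This carpet satisfies all axioms of a GSC except diagonal symmetry. It carries no such energy for $p=2$, although its dimension is less than $2$.
\end{ex}

\begin{ex}
For $D\ge3$, equal conductances in all directions do not suffice. Let $D=3$ and $a_j=5$. Let $S$ consist of $o=(1,1,1)$ and the cyclic permutations of $(1,1,2)$ and of $(t,1,3)$, $0\le t\le4$. Give every letter except $o$ the weight $1$, so that the three directions are equivalent. The graph $S$ is a tree, and each $\phi_n$ is a single word. By induction, every path between nonparallel faces contains the word $o\cdots o$. Hence $J_n\le c_o^n$, whereas $C_n\ge5^{n(1-p)}$. So $c$ is not realizable if $c_o<5^{1-p}$.
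\end{ex}

\section{Estimates of moduli and Poincar\'e constants}\label{s.est}
\subsection{Folding}
Let $m,n\ge1$. We call $w\in W_m$ the \emph{head}, and $z\in W_n$ the \emph{tail}, of $wz$. Taking heads preserves the edges of level at most $m$, with their directions, and collapses the others. Taking tails does the opposite. A connected set spanning $j$ meets every $j$-layer, so its head and its tail span $j$. Moreover,
\begin{equation}\label{e.three}
\text{if the head of a connected set meets three $j$-layers, its tail spans $j$.}
\end{equation}
Indeed, the set then meets all the finer layers inside the middle one.

For a sequence $\mathbf L=(L_1,\dots,L_n)$ of subsets of $[D]$, define $C(\mathbf L)$ like $C_n(L)$, but allow an edge of level $k$ when its direction lies in $L_k$.

\begin{lem}\label{l.sub}
Concatenation satisfies $C(\mathbf L\mathbf L')\lesssim C(\mathbf L)C(\mathbf L')$. Moreover $C_m(L)J_n(L)\le C_{m+n}(L)$. Consequently $\cut(L)$ exists, and
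\begin{equation}\label{e.JC}
J_n(L)\le\cut(L)^n\lesssim C_n(L).
\end{equation}
\end{lem}
\begin{proof}
Let $\varphi$ and $\psi$ be admissible for $\mathbf L$ and $\mathbf L'$, and put
\[
\chi(wz)=\psi(z)\sum_{|v-w|\le4}\varphi(v).
\]
Then $\|\chi\|\lesssim\|\varphi\|\|\psi\|$. Cut an allowed simple path between opposite faces into consecutive disjoint pieces, closing a piece as soon as its tail spans some direction. Attach any remainder to the last piece. By \eqref{e.three}, the head of each piece has diameter at most $4$. So the sum of $\chi$ over a piece is at least the sum of $\varphi$ over its head. Summing over the pieces shows that $\chi$ is admissible.

Next let $\chi$ be admissible for $C_{m+n}(L)$. If $\gamma$ and $\tau$ belong to the families defining $C_m(L)$ and $J_n(L)$, then $\gamma\times\tau$ belongs to the family defining $C_{m+n}(L)$, by Lemma \ref{l.geo}. Hence
\[
C_m(L)^{1/p}\le\Bigl\|\sum_{z\in\tau}\chi(\cdot\,z)\Bigr\|\le\sum_{z\in\tau}\|\chi(\cdot\,z)\|
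\]
for every $\tau$. This gives $C_m(L)J_n(L)\le\|\chi\|^p$. Fekete's lemma and the bound $J_n(L)^k\le C_{kn}(L)$ give the remaining claims.
\end{proof}

\begin{lem}\label{l.dich}
Let $\emptyset\ne I_0\subset L$, $l,n\ge1$ and $m=Dl$. Then
\[
\M_{m+n}(I_0,L)\le\sum_{I_0\subset I\subset L}\min\bigl\{N^m\M_n(I,L),\ A\,C_l(I)C_l^{D-1}C_n(L)\bigr\}.
\]
\end{lem}
\begin{proof}
Sort the sets $\tau$ by the set $I$ of directions spanned by their tails, and fix $I$. The first bound follows by pulling back an admissible function under the tail map.

Let $j\in L\setminus I$. By \eqref{e.three}, all $j$-edges of $\tau$ of level at most $m$ cross the same hyperplane, so they have the same level. There are fewer than $D$ such directions $j$. Hence, in one of the $D$ consecutive blocks of $l$ levels, all $L$-edges of $\tau$ are $I$-edges. Lemma \ref{l.sub}, applied to each of these $D$ possibilities, gives the second bound.
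\end{proof}

We shall use this together with the evident fact that
\begin{equation}\label{e.gain}
\cut(I)<\sigma\implies\rho^{Dl}C_l(I)C_l^{D-1}\to0\quad(l\to\infty).
\end{equation}

\subsection{A recursion for Poincar\'e constants}
\begin{lem}\label{l.basic}
For $u$ on $W_{m+n}$, put $\bar u(w)=\av{u_w}$, $w\in W_m$. Then
\begin{equation}\label{e.avg}
\E_m(\bar u)\lesssim\lambda_n\E_{m+n}(u),\qquad\E^\phi_m(\bar u)\lesssim\lambda_n\E^\phi_{m+n}(u).
\end{equation}
Moreover $C_m\lesssim\lambda_nC_{m+n}$, $\ \lambda_nJ_n\gtrsim1$ and $\lambda_n\gtrsim\rho^n$.
\end{lem}
\begin{proof}
Apply the definition of $\lambda_n$ to $u_v-u_w$ and to $u_w$, and sum using \eqref{e.sum}. This proves \eqref{e.avg}, and hence $\lambda_{m+n}\lesssim\lambda_m\lambda_n$.

If $u$ is a minimizer in \eqref{e.cond}, then $\nabla^\phi\bar u+\nabla^{\phi'}(1-\bar u)$ is admissible for the connected sets joining $\phi_m$ and $\phi'_m$. Thus $C_m\lesssim\lambda_nC_{m+n}$.

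Let $\varphi$ be admissible for $J_n$. Let $u^\phi(x)$ be the least sum of $\varphi$ along a path from $x$ to $\phi_n$, endpoints included. Then $\E_n^\phi(u^\phi)\lesssim\|\varphi\|^p$. The union of the $2D$ optimal paths from $x$ is connected and meets all faces, so $\sum_\phi u^\phi\ge1$. Taking means gives $\lambda_nJ_n\gtrsim1$. As $J_n\le C_n$, we have $\liminf\lambda_n^{1/n}\ge\rho$, and submultiplicativity yields $\lambda_n\gtrsim\rho^n$.
\end{proof}

By this lemma and \eqref{e.JC}, condition (c) is equivalent to
\begin{equation}\label{e.H}
\lambda_n\asymp\rho^n\quad\text{and}\quad C_n\asymp\rho^{-n}.
\end{equation}

In the rest of this section, let $\emptyset\ne I\subset L$, $n\ge1$ and $\M=\M_n(I,L)>0$. Put
\[
\Theta=\lambda_n+\M^{-1}\max_{1\le k\le n}C_k(L)\lambda_{k-1}.
\]

\begin{lem}\label{l.port}
There is a probability measure $\pi$ on $W_n$ such that, for all $u$ and $\phi$,
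\[
|\pi(u)-\av u|^p\lesssim\Theta\,\E_n(u),\qquad|\pi(u)|^p\lesssim\Theta\,\E_n^\phi(u).
\]
If the direction of $\phi$ lies in $I$, then also $|\pi(u)|^p\lesssim\M^{-1}\E_n^\phi(u)$.
\end{lem}
\begin{proof}
By the minimax theorem there is a random member $\tau$ of the family defining $\M$ such that $\theta(x)=\mathbb P(x\in\tau)$ satisfies $\|\theta\|_*=\M^{-1/p}$. This is the probabilistic form of modulus duality; see \cite{AP}. Fix $j\in I$. Choose a uniformly random $j$-layer, independently of $\tau$, and then a point of $\tau$ in that layer. Let $\pi$ be the law of this point.

If the direction of $\phi$ lies in $I$, then $\max_\tau|u|\le\sum_{x\in\tau}\nabla^\phi u(x)$. Hence $|\pi(u)|\le\|\theta\|_*\|\nabla^\phi u\|$, which is the last claim.

For $0\le k<n$ and $w\in W_k$, put $\pi_k(w)=\pi(wW_{n-k})$. By the choice of the layer,
\[
\pi_k(w)\le a^{-k}\,\mathbb P(\tau\cap wW_{n-k}\ne\emptyset).
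\]
If $\tau$ meets $wW_{n-k}$, grow an $L$-connected subset of $\tau$ from there, one vertex at a time, until its tail in $W_{n-k}$ spans some direction. By \eqref{e.three}, its head stays within distance $2$ of $w$. So, with $\psi$ optimal for $C_{n-k}(L)$, the probability above is at most
\[
\sum_{|v-w|\le2}\sum_z\psi(z)\theta(vz)\le C_{n-k}(L)^{1/p}\sum_{|v-w|\le2}\|\theta_v\|_*.
\]
Since $\sum_vc_v^{-s}\|\theta_v\|_*^q=\|\theta\|_*^q$, we obtain
\begin{equation}\label{e.spread}
\|\pi_k\|_*\lesssim a^{-k}\bigl(C_{n-k}(L)/\M\bigr)^{1/p}.
\end{equation}

Now telescope:
\[
\pi(u)-\av u=\sum_{k=0}^{n-1}\sum_{w\in W_k}\sum_{i\in S}\pi_{k+1}(wi)\bigl(\av{u_{wi}}-\av{u_w}\bigr).
\]
As $S$ is connected, \eqref{e.avg} gives $|\av{u_{wi}}-\av{u_w}|^p\lesssim\lambda_{n-k-1}\E_{n-k}(u_w)$. By H\"older's inequality, \eqref{e.sum} and \eqref{e.spread},
\[
|\pi(u)-\av u|\lesssim\sum_{k<n}\|\pi_k\|_*\,\lambda_{n-k-1}^{1/p}\,\E_n(u)^{1/p}\lesssim(\Theta\,\E_n(u))^{1/p}.
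\]
The second claim follows because $\lambda_n\le\Theta$.
\end{proof}

\begin{prop}\label{p.rec}
For every $m\ge1$,
\[
\lambda_{m+n}\le A\bigl(\lambda_m(I)+N^{-m}\bigr)\Theta+A_m\M^{-1}.
\]
\end{prop}
\begin{proof}
Let $\E_{m+n}^\phi(u)\le1$, and put $h(w)=\pi(u_w)$ for $w\in W_m$. Lemma \ref{l.port} and \eqref{e.sum} give $\|h-\bar u\|^p\lesssim\Theta$ and $\E_m^\phi(h)\lesssim\Theta$. In particular $|\av u-\av h|^p\lesssim N^{-m}\Theta$.

By the last part of Lemma \ref{l.port}, the increments of $h$ along $I$-edges are at most $A_m\M^{-1/p}$ in absolute value. So are its values on $\phi_m$, if the direction of $\phi$ lies in $I$. On each $I$-connected component of $W_m$, replace $h$ by one of its values there, or by $0$ where shorting requires it. The result $h'$ is $(I,\phi)$-shorted, and $\max|h-h'|\le A_m\M^{-1/p}$. It remains to apply $|\av{h'}|^p\le\lambda_m(I)\E_m^\phi(h')$.
\end{proof}

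\section{Checking the criterion}\label{s.check}
Here we prove that (b) and (c) are equivalent, and we prove Theorems \ref{t.sabot} and \ref{t.exist} with (c) in place of realizability. The equivalence with (a) is shown in Section \ref{s.con}.

\subsection{General criteria}
By \eqref{e.sN},
\begin{equation}\label{e.small}
\sh(I)>\sigma\implies\inf_m\sigma^m\bigl(\lambda_m(I)+N^{-m}\bigr)=0 .
\end{equation}
This applies to $I=[D]$, since $\sh([D])=\infty$.

\begin{lem}\label{l.close}
If $C_n(L)\asymp J_n(L)\asymp\sigma^n$ and $\sh(L)>\sigma$, then $\lambda_n\lesssim\rho^n$.
\end{lem}
\begin{proof}
Put $y_n=\sigma^n\lambda_n$, and take $I=L$ in Proposition \ref{p.rec}. Then $\sigma^n\Theta\lesssim\max_{k\le n}y_k$. By \eqref{e.small} there is $m$ such that $y_{m+n}\le\frac12\max_{k\le n}y_k+A_m$ for all $n\ge1$. Hence $(y_n)$ is bounded.
\end{proof}

If (b) holds, then $C_n\asymp J_n\asymp\sigma^n$ by \eqref{e.JC}, and Lemma \ref{l.close} with $L=[D]$ gives (c). Conversely, (c) and $\lambda_nJ_n\gtrsim1$ give (b).

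\begin{proof}[Proof of Theorem \ref{t.sabot}]
Under \eqref{e.H} we have $\cut(I)\le\sigma\le\sh(I')$, which proves the second assertion. We turn to the first.

\emph{Step 1: $\lambda_n\lesssim\rho^n$.} Let $L$ be a minimal nonempty set with $\cut(L)=\sigma$; possibly $L=[D]$. Then $\sh(L)>\sigma$. Put $x_n=\rho^nC_n(L)$. Sum Lemma \ref{l.dich} over the singletons $I_0\subset L$, using the first bound for $I=L$ and the second otherwise. By \eqref{e.gain},
\[
x_{m+n}\le\varepsilon_lx_n+A_m\rho^nJ_n(L),\qquad m=Dl,\quad\varepsilon_l\to0 .
\]
By \eqref{e.JC}, $\rho^nJ_n(L)\le1$ and $\inf x_n>0$. Choosing $\varepsilon_l\le\frac12$ shows that $(x_n)$ is bounded. Then choosing $\varepsilon_l\sup x_n\le\frac12\inf x_n$ shows that $\rho^nJ_n(L)\gtrsim1$. So Lemma \ref{l.close} applies.

\emph{Step 2: $C_n\lesssim\sigma^n$.} Step 1 and Lemma \ref{l.basic} give
\begin{equation}\label{e.incr}
\rho^kC_k\lesssim\rho^nC_n\qquad(k\le n).
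\end{equation}
So if the claim fails, then $\rho^nC_n\to\infty$. Let $I$ be a maximal nonempty set with
\[
\delta=\limsup_n\M_n(I,[D])/C_n>0 .
\]
Such a set exists because $C_n\le\sum_j\M_n(\{j\},[D])$. By maximality and Lemma \ref{l.dich}, for fixed $m=Dl$ and $n\to\infty$,
\[
\M_{m+n}(I,[D])\le\bigl(AC_l(I)C_l^{D-1}+o(1)\bigr)C_n .
\]
With \eqref{e.incr} this gives $\delta\lesssim\rho^{Dl}C_l(I)C_l^{D-1}$ for all $l$. Hence $\cut(I)=\sigma$ by \eqref{e.gain}, and so $\sh(I)>\sigma$.

Apply Proposition \ref{p.rec} with $L=[D]$ to those $n$ for which $\M\ge\delta C_n/2$. By \eqref{e.incr} and Step 1, $\Theta\lesssim\delta^{-1}\rho^n$. Therefore
\[
1\lesssim\sigma^{m+n}\lambda_{m+n}\le\frac A\delta\,\sigma^m\bigl(\lambda_m(I)+N^{-m}\bigr)+\frac{A_m}{\delta\rho^nC_n}.
\]
Letting $n\to\infty$ contradicts \eqref{e.small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exist}(1)]
We use diagonal reflections, as in \cite{BB90}. The exchange $R_{jk}$ of two coordinates is an automorphism of the weighted graph $W_n$. Along a path $\gamma$ spanning $j$, the difference between the $j$-layer and $k$-layer numbers changes by at most $1$ per step, and it passes from a value $\le0$ to a value $\ge0$. So $\gamma$ contains a fixed point of $R_{jk}$. Hence $\bigcup_kR_{jk}\gamma$, with $R_{jj}$ the identity, is connected and spans all directions. If $\varphi$ is admissible for $J_n$, then $\sum_{j,k}\varphi\circ R_{jk}$ is admissible for $C_n$. This proves (b).
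\end{proof}

\subsection{Bordered sponges}
\begin{lem}\label{l.short}
Let $\nu$ be a probability measure on $S$, and let $0<\kappa<N$. Suppose that $|\nu^{\otimes n}(u)|^p\lesssim\kappa^{-n}\E_n^\phi(u)$ for all $n$, all $\phi$ and all $(I,\phi)$-shorted $u$. Then $\sh(I)\ge\kappa$.
\end{lem}
\begin{proof}
Let $u$ be $(I,\phi)$-shorted, and put $\nu_k=(c/N)^{\otimes k}\otimes\nu^{\otimes(n-k)}$. For $w\in W_k$ and $i\sim i'$, the function $u_{wi}-u_{wi'}$ is $(I,\phi(i,i'))$-shorted. So the numbers $\nu^{\otimes(n-k-1)}(u_{wi})$, $i\in S$, differ by at most $A(\kappa^{k-n}\E_{n-k}(u_w))^{1/p}$. By Jensen's inequality,
\[
|\nu_{k+1}(u)-\nu_k(u)|^p\lesssim(\kappa/N)^k\kappa^{-n}\E_n(u).
\]
Summing the $p$-th roots over $k<n$ gives $\lambda_n(I)\lesssim\kappa^{-n}$.
\end{proof}

Choose sets $B_j\subsetneq\{0,\dots,a_j-1\}$ containing $0$ and $a_j-1$. Put $b_j=\#B_j$, $g_j=a_j-b_j$ and $B_I=\prod_{j\in I}B_j$. Let $S_0$ consist of the $i\in\Lambda$ with $i_j\notin B_j$ for at most one $j$, and suppose that $S_0\subset S$. Given $x_j>0$ and $\varepsilon>0$, define the weights by
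\[
c_i=1\ \ (i\in B_{[D]}),\qquad c_i=x_j\ \ (i\in S_0,\ i_j\notin B_j),\qquad c_i=\varepsilon\ \ (i\in S\setminus S_0).
\]
For $j\notin I$ put
\[
\kappa(j,I)=\Bigl(\prod_{k\ne j}b_k\Bigr)\Bigl(b_j\Bigl(1+\sum_{k\in I}\frac{g_kx_k}{b_k}\Bigr)^{-s}+g_jx_j^{-s}\Bigr)^{1-p}.
\]

\begin{prop}\label{p.menger}
For every nonempty proper subset $I$ of $[D]$,
\[
\cut(I)\le\max_{j\in I}\kappa(j,I\setminus\{j\})+\varepsilon\,\#S,\qquad \sh(I)\ge\min_{j\notin I}\kappa(j,I).
\]
\end{prop}
\begin{proof}
Let $j\in I$. Let $c(y,t)$ be the total weight of the letters whose digits outside $I$ are $y$ and whose $j$-th digit is $t$. For words, the corresponding quantity is the product over the letters. An $I$-connected set spanning $j$ has a fixed word $y$ and meets every layer $t$. Testing with the function $c(y,t)^{-s}/\sum_{t'}c(y,t')^{-s}$ on words gives
\begin{equation}\label{e.layers}
\M_n(\{j\},I)\le\Bigl(\sum_y\Bigl(\sum_tc(y,t)^{-s}\Bigr)^{1-p}\Bigr)^n .
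\end{equation}
Here $y$ and $t$ refer to single letters, and a term is $0$ if some $c(y,t)$ vanishes. An outer term increases by at most $\sum_t\delta_t$ when the $c(y,t)$ are increased by $\delta_t\geq0$, because it is the minimum of $\sum_tc(y,t)\alpha_t^p$ over probability vectors $\alpha$. For $\varepsilon=0$ only $y\in B_{[D]\setminus I}$ contribute, and the sum equals $\kappa(j,I\setminus\{j\})$. This proves the first bound.

For the second, we check Lemma \ref{l.short} with $\nu$ uniform on $B_{[D]}$. Let $u$ be $(I,\phi)$-shorted, where $\phi$ has direction $j$. If $j\in I$, then $u=0$ on $B_{[D]}^n$, since the whole $j$-line through such a word lies in $S_0^n$.

Let $j\notin I$, and put $R=[D]\setminus(I\cup\{j\})$. Fix $y\in B_R^n$. Let $X(t)$ be the set of words in $S_0^n$ with $R$-digits $y$ and $j$-digits $t=t_1\cdots t_n$. It is a product set of total weight $m(t)=\prod_km(t_k)$, where
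\[
m(t_k)=\#B_I\cdot\Bigl(1+\sum_{h\in I}\frac{g_hx_h}{b_h}\Bigr)\ \text{ if }t_k\in B_j,\qquad m(t_k)=\#B_I\cdot x_j\ \text{ otherwise.}
\]
Let $U(t)$ be the weighted mean of $u$ on $X(t)$. If $t_k,\dots,t_n\in B_j$, then fixing the first $k-1$ letters leaves an $I$-connected subset of $X(t)$, by the induction in Lemma \ref{l.geo}. In that case $u|_{X(t)}$ depends only on those letters.

Consecutive layers $t,t'$ differ at a single position $k$, and their later digits lie in $\{0,a_j-1\}$. Restrict $X(t)$ and $X(t')$ by requiring the $I$-digits of the $k$-th letter to lie in $B_I$. This does not change the means: either the set is unchanged, or the preceding remark applies. The restricted sets have total weight $\asymp m(t)$, and $j$-edges match them with a constant ratio of weights. So $m(t)|U(t)-U(t')|^p$ is at most a constant times the energy of these edges. For the layer along $\phi$, the boundary term of $\E_n^\phi$ bounds $m(t)|U(t)|^p$.

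By H\"older's inequality, $\max_t|U(t)|^p$ is at most $A(\sum_tm(t)^{-s})^{p-1}$ times the part of $\E_n^\phi(u)$ with $R$-digits $y$. For $t\in B_j^n$ we have $u=U(t)$ on $X(t)$. Averaging over $y$ gives
\[
|\nu^{\otimes n}(u)|^p\lesssim\kappa(j,I)^{-n}\E_n^\phi(u).
\]
Finally, $\kappa(j,I)<\#B_R\cdot m(0)\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exist}(2)]
Take $B_j=\{0,a_j-1\}$ and $x_j=g_j^{p-1}$. Then $\kappa(j,I)$ does not depend on $j$, and it increases strictly with $I$. For small $\varepsilon$, Proposition \ref{p.menger} gives $\cut(I)<\sh(I)$ for all nonempty proper $I$.

These inequalities are open in $c$. Indeed, changing each weight by a factor in $[1/t,t]$ changes $C_n(I)$ by a factor of at most $t^n$. It changes $\lambda_n(I)$ by a factor of at most $t^{(2p+1)n}$, because one may take $u\ge0$ in its definition.
\end{proof}

\begin{ex}
Proposition \ref{p.menger} also applies to equal weights. Let $D=3$ and $p=2$. Let $3\mid a_j$, let $B_j$ consist of the two outer thirds, and take $S=S_0$ and $c\equiv1$. Up to a common factor, $a_j^2\kappa(j,I)$ equals $\frac13,\frac37,\frac12$ for $\#I=0,1,2$. So this self-affine Menger sponge carries an energy whenever $(\max_ja_j/a)^2<7/6$, for instance on the $78\times81\times84$ grid.
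\end{ex}

\section{The domain of the energy}\label{s.dom}
Throughout this section we assume \eqref{e.H}, and we prove parts (1) and (2) of Theorem \ref{t.energy}.

\subsection{Reflexivity}
Suppose that $n_k\to\infty$, and that functions $u_k$ on $W_{n_k}$ converge weakly to $f$ in $L^p$. Then \eqref{e.avg} gives
\begin{equation}\label{e.wm}
|f|_\F^p\lesssim\liminf_k\rho^{n_k}\E_{n_k}(u_k).
\end{equation}
This applies to $M_nf$, which converges to $f$ by the martingale theorem. Since $\|M_{n+1}f-M_nf\|_{L^p}^p\lesssim N^{-n}\E_{n+1}(M_{n+1}f)$ and $N\rho>1$, we also have
\begin{equation}\label{e.PI}
\|f-M_nf\|_{L^p}^p\lesssim(N\rho)^{-n}|f|_\F^p\qquad(n\ge0).
\end{equation}
The seminorm $|\cdot|_\F$ is lower semicontinuous on $L^p$, so $\F$ is complete.

We renorm $\F$ as in \cite{Shi}. Extend $\rho^n\E_n$ by $+\infty$ off the step functions of level $n$. Let $\sE$ be a subsequential $\Gamma$-limit in $L^p$; it exists because $L^p$ is separable \cite[Theorem 8.5]{Dal}. By \eqref{e.wm}, $\sE\asymp|\cdot|_\F^p$. Recovery sequences show that $\sE^{1/p}$ is a $\mathcal G$-invariant seminorm, that it does not increase under $1$-Lipschitz maps, and that it satisfies Clarkson's inequality. By Minkowski's inequality, Clarkson's inequality is preserved when $p$-th powers of seminorms are added. Hence $(\|f\|_{L^p}^p+\sE(f))^{1/p}$ is uniformly convex, and $\F$ is reflexive.

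\subsection{Regularity and separability}
Fix $j$. On $W_{n+2}$, consider the function that is $0$ on the first $j$-layer of the second grid and $1$ on all layers after the second. On each box of the second layer, let it be the suitably oriented minimizer in \eqref{e.cond}. Its energy is $\lesssim\rho^{-n}$. By \eqref{e.wm}, a weak limit $\chi_j$ of these functions lies in $\F$. It takes values in $[0,1]$, and it equals $0$ near $\{x_j=0\}$ and $1$ near $\{x_j=1\}$.

For a corner $e\in\{0,1\}^D$ put
\begin{equation}\label{e.pu}
\varphi_e=\Bigl(\min_{e_j=1}\chi_j-\max_{e_j=0}\chi_j\Bigr)^+,\qquad\min\emptyset=1,\quad\max\emptyset=0 .
\end{equation}
Then $\varphi_e\in\F$, and $\varphi_e$ vanishes near each face not containing $e$. Also $\sum_e\varphi_e=1$, because $\varphi_e$ is the length of the set of $t\in(0,1)$ with $(1_{\chi_j>t})_j=e$.

Let $V_m$ be the set of corners of the boxes of $W_m$. For $h\colon V_m\to\mathbb R$ define $\Pi_mh$ by
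\[
(\Pi_mh)\circ F_w=\sum_eh(F_we)\varphi_e\qquad(w\in W_m).
\]
For $v\sim w$, the right sides agree near $\phi(v,w)$. So, for large $n$, edges between different $m$-cells do not contribute to $\E_n(M_n\Pi_mh)$. Writing $\osc_wh$ for the oscillation on the corners of $Q_w$, we get from \eqref{e.wm}
\begin{equation}\label{e.interp}
|\Pi_mh|_\F^p\lesssim\rho^m\sum_wc_w(\osc_wh)^p .
\end{equation}

For $f\in L^\infty(\mu)$, let $\omega(f)$ be the limit, as $t\downarrow0$, of the supremum of the essential oscillations of $f$ on balls of radius $t$. This is a continuous seminorm on $L^\infty$, and it vanishes exactly on $C(K)$.

Fix $k$ with $2Da^{-k}\le\frac14$. Given $f\in L^p$, let $h_m(\xi)$ be the value of $M_mf$ on some box containing $\xi\in V_m$. Extend $h_m$ multilinearly to each box, restrict it to $V_{m+k}$, and apply $\Pi_{m+k}$. Call the result $f_m$. On $K_w$, $w\in W_m$, its values lie between the corner values of $h_m$. Its oscillation on each subcell of level $m+k$ is at most $Da^{-k}\osc_wh_m$. By (S2) and \eqref{e.interp},
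\[
|f_m|_\F\lesssim|f|_\F,\qquad\|f_m-M_mf\|_{L^p}^p\lesssim(N\rho)^{-m}|f|_\F^p .
\]
So $f_m\to f$ weakly in $\F$ whenever $f\in\F$. Each $\Pi_m$ has a finite-dimensional range consisting of bounded functions. By Mazur's lemma, $\F$ is separable and $\F\cap L^\infty$ is dense in it.

The boxes of level $m+k$ that meet a sufficiently small ball have a common corner. Hence, for $f\in L^\infty$,
\begin{equation}\label{e.half}
\limsup_m\|f_m-f\|_\infty\le\omega(f),\qquad\limsup_m\omega(f_m)\le\tfrac14\omega(f).
\end{equation}
Let $f\in\F\cap L^\infty$ and $\varepsilon>0$. There is $g\in\F$ with
\[
\|g-f\|_\F\le\varepsilon,\qquad\|g-f\|_\infty\le2\omega(f),\qquad\omega(g)\le\tfrac12\omega(f).
\]
Indeed, take $g=f$ if $\omega(f)=0$, and otherwise apply Mazur's lemma to a tail of $(f_m)$. Iterate this with summable errors. The iterates converge in $\F$ and in $L^\infty$ to a continuous function, which is arbitrarily close to $f$ in $\F$ and within $4\omega(f)$ of $f$ in $L^\infty$. Thus $\cC$ is dense in $\F$. For $f\in C(K)$, apply the same result to $f_m\in\F\cap L^\infty$ and use \eqref{e.half}. This shows that $\cC$ is dense in $C(K)$.

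\subsection{Besov description and H\"older embedding}
Boxes of level $n$ have $d$-diameter $a^{-n}$, and disjoint ones are at distance at least $a^{-n}$. Also $\mu(B_d(x,t))\asymp\mu(K_w)$ for $x\in K_w$, $w\in W_n$ and $t\asymp a^{-n}$. For $a^{-n-1}<t\le a^{-n}$, Jensen's inequality and (S2) therefore give
\[
N^{-n}\E_n(M_nf)\lesssim\Psi_f(3a^{-n}),\qquad\Psi_f(t)\lesssim\|f-M_nf\|_{L^p}^p+N^{-n}\E_n(M_nf).
\]
With \eqref{e.wm} and \eqref{e.PI}, this proves the description of $\F$.

If $\eta>1$, the increments of $M_nf$ along edges are at most $\eta^{-n/p}|f|_\F$. Telescoping gives $\|f-M_nf\|_\infty\lesssim\eta^{-n/p}|f|_\F$. The H\"older bound now follows from (S2).

\section{Construction of the energy and its energy measures}\label{s.con}
\subsection{Proof of Theorem \ref{t.energy}(3) and (4)}
Assume \eqref{e.H}. Following the averaging procedure of \cite{KZ,Shi}, put
\[
\sE^m(f)=\rho^m\sum_{w\in W_m}c_w\sE(f\circ F_w),\qquad\E(f)=\lim_{k\to\mathcal U}\frac1k\sum_{m<k}\sE^m(f),
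\]
where $\mathcal U$ is a free ultrafilter. By \eqref{e.wm} and \eqref{e.sum}, $\sE^m(f)\lesssim|f|_\F^p$. The seminorm property, Clarkson's inequality and the contraction property pass from $\sE$ to $\E$. So does $\mathcal G$-invariance: for $R\in\mathcal G$ we have $R\circ F_w=F_{w'}\circ R'$, with $c_{w'}=c_w$ and $R'\in\mathcal G$. The relation
\begin{equation}\label{e.shift}
\sE^{m+1}(f)=\rho\sum_ic_i\sE^m(f\circ F_i)
\end{equation}
gives the self-similar identity on $\F$.

Suppose that $g\in\cC$ vanishes on $K\cap\phi$. Then $g_\varepsilon=\operatorname{sgn}(g)(|g|-\varepsilon)^+$ vanishes near $\phi$. For large $n$ we get $|\int g_\varepsilon\,d\mu|^p\le\lambda_n\E_n(M_ng_\varepsilon)\lesssim\sE(g)$. Hence
\begin{equation}\label{e.fried}
\Bigl|\int g\,d\mu\Bigr|^p\lesssim\sE(g).
\end{equation}
Applying this to $f\circ F_v-f\circ F_w$ for $v\sim w$, we obtain
\[
\rho^m\E_m(M_mf)\lesssim\sE^m(f)\qquad\text{for all }f\in C(K).
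\]
With \eqref{e.shift}, this proves the description of $\cC$ in (E2). With \eqref{e.wm}, it gives $\E\gtrsim|\cdot|_\F^p$ on $\cC$, and by density on $\F$. Then (E3) follows from \eqref{e.PI}. The locality statement follows from self-similarity, because on each small cell $f$ or $g$ is constant. This proves (3), and with it the implication from (c) to (a).

For (4) we use Hino's construction \cite{Hin}. The masses $\rho^nc_w\E(f\circ F_w)$, $w\in W_n$, are consistent, so they define a measure on $S^{\mathbb N}$. Let $\Gamma_f$ be its image in $K$. Self-similarity is immediate on cylinders. Let $\varepsilon>0$. For all sufficiently long words $w$ and all $x\in K_w$, the map $t\mapsto\Phi(t)-\Phi'(f(x))t$ is $\varepsilon$-Lipschitz on $f(K_w)$. By (E1),
\[
\bigl|\E(\Phi\circ f\circ F_w)^{1/p}-|\Phi'(f(x))|\,\E(f\circ F_w)^{1/p}\bigr|\le\varepsilon\,\E(f\circ F_w)^{1/p}.
\]
Summing over the subcylinders of a given cylinder and letting $\varepsilon\to0$ proves the chain rule on $S^{\mathbb N}$, and hence on $K$.\qed

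\subsection{End of the proof of Theorem \ref{t.iff}}
Let $(\E,\cC)$ satisfy (E1)--(E3) with factor $r$. In this subsection constants may depend on $\E$. By (E1), $\cC$ is a lattice containing the constants, and $\E(1)=0$.

Let $g\in\cC$ vanish on $K\cap\phi$, where $\phi$ has direction $j$. The map $T^2$ sends one of the hyperplanes $\{x_j=a_j^{-2}\}$, $\{x_j=2a_j^{-2}\}$ to $\phi$. Let $f=g\circ T^2$ on one side of this hyperplane, and $f=0$ on the other. By (E2), $f\in\cC$ and $\E(f)\lesssim\E(g)$. Both sides contain cells of level $2$, so (E3) gives
\begin{equation}\label{e.fried2}
\Bigl|\int g\,d\mu\Bigr|^p\lesssim\E(g).
\end{equation}
As before, it follows that $r^n\E_n(M_nf)\lesssim\E(f)$ for all $f\in\cC$. By density and (E1), there are $\chi_j\in\cC$ with the properties listed before \eqref{e.pu}. Testing \eqref{e.cond} with $M_n\chi_j$ gives $C_n\lesssim r^{-n}$. In particular $r\le\rho$.

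Define $\varphi_e$ and $\Pi_n$ from these $\chi_j$. By (S2), $\Pi_nh$ is continuous, so it lies in $\cC$. Given $u$ on $W_n$ and a face $\phi$, put $h=0$ on $V_n\cap\phi$. At any other $\xi\in V_n$, let $h(\xi)$ be the value of $u$ on some box containing $\xi$. By (S2), the function $\delta(w)=\max_e|h(F_we)-u(w)|$ satisfies $\|\delta\|^p\lesssim\E_n^\phi(u)$. The function $g=\Pi_nh$ vanishes on $K\cap\phi$, and
\[
\E(g)\lesssim r^n\|\delta\|^p,\qquad\Bigl|\int g\,d\mu-\av u\Bigr|^p\le N^{-n}\|\delta\|^p .
\]
So \eqref{e.fried2} yields $\lambda_n\lesssim r^n+N^{-n}$. Since $\lambda_n\gtrsim\rho^n$ and $\rho>1/N$, we conclude that $r=\rho$ and that (c) holds.\qed

\section{Proof of Theorem \ref{t.plane}}\label{s.plane}
The $\{1\}$-connected spanning sets are the complete rows of $W_n$. They are disjoint, and they are products of complete rows of $S$. Hence $C_n(\{1\})=\ell_1^n$, so $\ell_1=\cut(\{1\})\le\sigma$. Write $\kappa=\kappa_2$. By Theorem \ref{t.sabot}, and since the coordinates can be exchanged, it suffices to prove the next two lemmas.

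\begin{lem}
$\sh(\{1\})\ge\kappa$.
\end{lem}
\begin{proof}
Let $b$ be the smaller of the total weights of the bottom and top rows of $S$. Testing the network with functions of the height gives $\kappa<b<N$. The bottom and top rows of $W_n$ are complete, and each has weight at least $b^n$.

Let $u$ be constant along horizontal edges, and let $\Delta u$ be the difference of its values on these two rows. Let $v_n$ be the best constant in $|\Delta u|\le v_n\E_n(u)^{1/p}$.

Take such a $u$ on $W_{n+1}$ with $\E_{n+1}(u)\le1$. For a horizontal side $Z$ of $Q_i$, let $u(i,Z)$ be the value of $u$ on the row of $iW_n$ along $Z$. If $Z$ and $Z'$ belong to the same vertex of the network, then
\[
|u(i,Z)-u(i',Z')|\lesssim b^{-n/p}.
\]
Indeed, by (S2) it is enough to consider $i\sim i'$. Horizontal neighbors give equal values, and vertical neighbors are joined along a whole row.

Assign one of these values to each vertex of the network. Minkowski's inequality and \eqref{e.sum} give $\kappa^{1/p}v_{n+1}\le v_n+Ab^{-n/p}$. As $\kappa<b$, we get $v_n^p\lesssim\kappa^{-n}$.

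Now apply Lemma \ref{l.short}, with $\nu$ the unit mass at the letter $(0,0)$. Then $\nu^{\otimes n}(u)$ is the value of $u$ on the bottom row. If $\phi$ is a vertical side, this value is $0$. Otherwise its absolute value is at most $(b^{-n/p}+v_n)\E_n^\phi(u)^{1/p}$.
\end{proof}

\begin{lem}
If $c$ is realizable, then $\sigma<\kappa$.
\end{lem}
\begin{proof}
We adapt Kajino's substitution argument \cite{Kaj23}, which is also used in \cite{Shi,KS}. Let $\E$ be as in Theorem \ref{t.energy}. Clarkson's inequality implies $\E(f+tg)^{1/p}+\E(f-tg)^{1/p}\le2\E(f)^{1/p}+o(t)$ when $\E(f)>0$. So, as in \cite{KS}, the derivative $\E(f;g)=\frac1p\frac d{dt}\E(f+tg)|_{t=0}$ exists and is linear in $g$.

Let $\mathcal H$ be the closure in $\F$ of the set of $f\in\cC$ that equal $0$ on the bottom and $1$ on the top. By \eqref{e.fried}, applied to $f$ and $1-f$, the energy is bounded away from $0$ on $\mathcal H$. Together with \eqref{e.PI} and reflexivity, \eqref{e.fried} also gives a minimizer $h\in\mathcal H$.

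Let $U$ be the optimal potential of the network, equal to $0$ on the bottom and $1$ on the top. Let $\alpha_i$ and $\alpha_i+t_i$ be its values on the images of the bottom and the top under $F_i$. Thus $\sum_ic_i|t_i|^p=\kappa$. The numbers $t_i$ are constant on the bottom row and on the top row. They are nonzero there, since each of these rows carries the whole current.

Define $(\mathcal Rf)\circ F_i=\alpha_i+t_if$. By (E2), $\mathcal R$ maps $\mathcal H$ into itself, and $\E(\mathcal Rf)=\rho\kappa\,\E(f)$. Hence $\sigma\le\kappa$. Suppose that equality holds. Then $\mathcal R^3h$ is also a minimizer.

Build $\varphi_e$ and $\Pi_3$ from functions $\chi_1,\chi_2\in\cC$. The $\varphi_e$ of the two top corners add up to $\chi_2\in\mathcal H$, and those of the two bottom corners add up to $1-\chi_2$. By minimality, $\E(h;\chi_2)=\E(h)>0$. So both the top and the bottom of $Q$ have a corner $e$ with $\E(h;\varphi_e)\ne0$.

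Let $i\in S$ lie below the top row, and let $i'\in\Lambda$ be the letter above it. The third grid divides the upper side of $Q_i$ into $a_1^2$ segments, and $T^3$ maps the division points alternately to the two ends of the top or of the bottom. Choose an interior division point $\xi$ such that $e=T^3\xi$ satisfies $\E(h;\varphi_e)\ne0$.

The boxes of $W_3$ containing $\xi$ are $iz$ and $iz'$, together with $i'z$ and $i'z'$ if $i'\in S$. Here $z$ and $z'$ are neighbors in the top or bottom row of $W_2$, so $t:=t_{z_1}t_{z_2}=t_{z'_1}t_{z'_2}\neq0$. The function $\Pi_31_{\{\xi\}}$ vanishes on the top and the bottom. Writing $x^*=\operatorname{sgn}(x)|x|^{p-1}$, we get from self-similarity
\[
0=\E(\mathcal R^3h;\Pi_31_{\{\xi\}})=\rho^3\,\E(h;\varphi_e)\,(c_z+c_{z'})\,t^*\,(c_it_i^*+c_{i'}t_{i'}^*),
\]
where the term with $i'$ is absent if $i'\notin S$. So $t_i\ne0$ forces $i'\in S$ and $t_{i'}\ne0$. Starting from the bottom row, we obtain $S=\Lambda$, a contradiction.
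\end{proof}

\end{document}
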